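# Functorially finite subcategories with infinitely many Ext-projective modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** A question going back to Auslander and Smalø asks whether a functorially finite, extension-closed subcategory of modules over a finite-dimensional algebra has only finitely many indecomposable Ext-projective objects. We show that the answer is no, over every field. For each $n\ge 2$ we construct a functorially finite subcategory with infinitely many indecomposables on which $\operatorname{Ext}^l$ vanishes for all $l\ne 0,n$. We also obtain $n$-precluster tilting subcategories without an additive generator, over symmetric algebras. The proof uses the chain of slope torsion classes of a tubular algebra in several variables at once.

## 1. Introduction

Algebras and modules are finite-dimensional over a field $k$. Modules are right modules, $\otimes=\otimes_k$, and $D=\operatorname{Hom}_k(-,k)$. Subcategories are full and closed under finite direct sums and summands. An object $X$ of $\mathcal X\subseteq\operatorname{mod}\Lambda$ is *Ext-projective* if $\operatorname{Ext}^1_\Lambda(X,\mathcal X)=0$. *Ext-injective* objects are defined dually.

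Auslander and Smalø [AS2] proved that functorially finite, extension-closed subcategories have almost split sequences, with the Ext-projectives playing the role of the projective modules. The following question goes back to their work; see [I, §2.5].

> **Question.** Does every functorially finite, extension-closed subcategory of $\operatorname{mod}\Lambda$ have only finitely many indecomposable Ext-projective objects, up to isomorphism?

As noted in [I, §2.5], a positive answer would also settle Iyama's question whether every $n$-cluster tilting subcategory of $\operatorname{mod}\Lambda$ with $n\ge2$ has an additive generator.

### Previous results

There are always only finitely many indecomposable *splitting* projectives [AS1]. The Question has a positive answer over hereditary algebras, by the bound on the number of summands of a partial tilting module [B]. The indecomposable Ext-projectives and Ext-injectives are also finite in number for functorially finite torsion classes [S, AIR], and for contravariantly finite resolving subcategories over algebras of finite global dimension [AR]. Equivalent forms of Iyama's question are given in [EN, FN].

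Infinite subcategories with vanishing $\operatorname{Ext}^1$ are known, for example the higher preprojective modules over an $n$-representation infinite algebra with $n\ge 2$ [HIO]. These are not contravariantly finite. To my knowledge, no functorially finite example was known.

### New results

Let $A$ be the canonical algebra of type $(3,3,3)$. Its quiver consists of three paths of length three from a common source to a common sink, otherwise disjoint. Its one relation says that the sum of the three paths is zero.

**Theorem A.** *Let $k$ be any field, let $n\ge2$, and let $\Lambda=A^{\otimes n}$. There is a functorially finite subcategory $\mathcal V\subseteq\operatorname{mod}\Lambda$ with infinitely many isomorphism classes of indecomposables such that*
$$\operatorname{Ext}^l_\Lambda(\mathcal V,\mathcal V)=0\qquad\text{for all } l\neq 0,n .$$
*In particular, $\mathcal V$ is extension-closed and all its objects are both Ext-projective and Ext-injective. The Question therefore has a negative answer, even for algebras of finite global dimension.*

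Following Iyama and Solberg [IS], a subcategory $\mathcal C$ is *$n$-precluster tilting* if:

- it is functorially finite and contains all projective and injective modules;
- it is stable under the higher Auslander–Reiten translations $\tau_n$ and $\tau_n^-$;
- $\operatorname{Ext}^l(\mathcal C,\mathcal C)=0$ for $0<l<n$.

**Theorem B.** *Let $\Gamma=\Lambda\ltimes D\Lambda$ be the trivial extension of $\Lambda$, a symmetric algebra. One can choose $\mathcal V$ so that $\mathcal C=\operatorname{add}(\mathcal V\cup\{\Gamma\})$ is an $n$-precluster tilting subcategory of $\operatorname{mod}\Gamma$ with no additive generator.*

These subcategories are not $n$-cluster tilting (Remark 6.1), so Iyama's question itself is not settled here. Theorem B shows that functorial finiteness, rigidity and $\tau_n$-stability together cannot give a positive answer to it.

### Method

Our use of a chain of torsion classes is in the spirit of Asadollahi, Jørgensen, Schroll and Treffinger [AJST]. They control higher homological structure by chains of ordinary torsion classes and their Harder–Narasimhan filtrations, and then transport it along a Galois covering.

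Here the chain is given by slope in $\operatorname{mod}A$. The Harder–Narasimhan filtration of one $A$-module jumps at finitely many slopes. A $\Lambda$-module determines many $A$-modules, its *slices*. We show that every box of slopes contains a smaller box in which no slice has a jump, and that countably many such shrinkings deal with all $\Lambda$-modules. We then choose the objects of $\mathcal V$ along a nested sequence of boxes.

The corresponding one-variable behaviour near an irrational slope was studied by Harland and Prest [HP]. Our use of the Künneth formula follows Herschend and Iyama [HI]. The passage to $\Gamma$ is the covering construction used by Darpö and Iyama [DI].

**Until Section 7, the field $k$ is algebraically closed.**

## 2. One variable

### Standard facts

Let $\mathcal H$ be the category of coherent sheaves on the weighted projective line of type $(3,3,3)$, and let $\mathcal D=D^b(\mathcal H)$. We use the following facts from [GL, LM1, LM2].

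**(T1)** The category $\mathcal H$ is Hom-finite, abelian and hereditary. It has an autoequivalence $\tau$ with $\tau^3\cong\mathrm{id}$ and $\operatorname{Ext}^1(X,Y)\cong D\operatorname{Hom}(Y,\tau X)$. For a line bundle $L$, the space $\operatorname{Hom}(L,\tau^aL)$ is $k$ if $3\mid a$, and zero otherwise.

**(T2)** The group $K_0(\mathcal H)$ is free of finite rank, and its Euler form $\chi$ is nondegenerate. Rank and degree are $\tau$-invariant, and
$$\sum_{a=0}^2\chi(\tau^ax,y)=\operatorname{rk}x\,\deg y-\deg x\,\operatorname{rk}y .$$

**(T3)** An indecomposable sheaf is a vector bundle or a torsion sheaf. It is semistable for the slope $\mu=\deg/\operatorname{rk}\in\mathbb Q\cup\{\infty\}$. Hence, for indecomposable $X,Y$,
$$\operatorname{Hom}(X,Y)=0\ \text{ if }\mu X>\mu Y,\qquad \operatorname{Ext}^1(X,Y)=0\ \text{ if }\mu X<\mu Y.$$

**(T4)** There are infinitely many ordinary simple sheaves $S$. They satisfy $\tau S\cong S$ and $\chi(\mathcal O,S)=1$. Given a torsion sheaf, all but finitely many $S$ have no morphisms or extensions with it in either direction.

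**(T5)** For each $q\in\mathbb Q$ there is a triangle autoequivalence $\Phi_q$ of $\mathcal D$ taking the indecomposable sheaves of slope $q$ onto the indecomposable torsion sheaves.

**(T6)** The bundle $T=\bigoplus_{0\le\vec x\le\vec c}\mathcal O(\vec x)$ is tilting, its summands have slopes in $[0,3]$, and $\operatorname{End}T\cong A$ has global dimension two. Twisting by $\vec c$ raises slopes by $3$. If $T'$ is a twist of $T$ and $\operatorname{Ext}^1(T',X)=0$, then the sheaf $X$ is a quotient of an object of $\operatorname{add}T'$.

Identify $\mathcal D$ with $D^b(\operatorname{mod}A)$ using $\mathbf R\!\operatorname{Hom}(T,-)$. Every indecomposable $A$-module then lies in $\mathcal H$ or in $\mathcal H[1]$. Since $\mathcal H$ is hereditary, modules lying in $\mathcal H$ have projective dimension at most one.

For an interval $J\subseteq\mathbb R$, possibly a single point, let $\mathcal H_J$ consist of the direct sums of indecomposable bundles with slopes in $J$. If $J\subseteq(3,\infty)$, then $\mathcal H_J\subseteq\operatorname{mod}A$ by (T3).

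The *phase* of an indecomposable object $X[m]$ of $\mathcal D$, with $X\in\mathcal H$, is $\varphi(X[m])=(m,\mu X)$. Order phases lexicographically. Nonzero morphisms between indecomposables do not decrease phase. In particular, for each real $\theta$, the indecomposable $A$-modules of phase greater than $(0,\theta)$ additively generate a torsion class. This is the chain referred to in the introduction.

Every triangle autoequivalence of $\mathcal D$ commutes with the Serre functor $\tau[1]$, and so with $\tau$. It also induces an order-preserving bijection of phases. Indeed, by (T2) and (T3), the relation $\varphi(X)<\varphi(Y)<\varphi(X[1])$ holds exactly when
$$\bigoplus_{a=0}^2\operatorname{Hom}(\tau^aX,Y)\ne0\quad\text{and}\quad\sum_{a=0}^2\chi(\tau^aX,Y)\ne0 .$$
Autoequivalences preserve this relation, and its transitive closure is $\varphi(X)<\varphi(Y)$.

### Generic dimensions of Hom spaces

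We treat both variances together. For modules over any algebra, put
$$h^+(X,N)=\dim\operatorname{Hom}(X,N),\qquad h^-(X,N)=\dim\operatorname{Hom}(N,X).$$
Similarly put $\chi^+(x,y)=\chi(x,y)$ and $\chi^-(x,y)=\chi(y,x)$. The letter $\varepsilon$ denotes either sign.

**Lemma 2.1.** *Let $J\subseteq(3,\infty)$ be an interval, let $X\in\mathcal H_J$, and let $N$ be an indecomposable $A$-module not in $\mathcal H_J$. Then*
$$h^\varepsilon(X,N)=\max(0,\chi^\varepsilon(X,N)).$$

*Proof.* It suffices to show that each of $\operatorname{Ext}_A^*(X,N)$ and $\operatorname{Ext}_A^*(N,X)$ is concentrated in a single degree, equal to $0$ or $1$.

If $N$ is a sheaf, its slope lies above or below all of $J$, and (T3) applies. Otherwise $N=N_0[1]$ with $\operatorname{Ext}^1(T,N_0)\ne0$, so $\mu N_0\le3$. Then $\operatorname{Ext}_A^*(X,N)$ lies in degree $0$ and $\operatorname{Ext}_A^*(N,X)$ lies in degree $1$. ∎

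Let $R=\{v\in K_0(\mathcal H):\tau v=v\}$. By (T1) and (T2), for $v\in R$,
$$3\chi(v,y)=-3\chi(y,v)=\operatorname{rk}v\,\deg y-\deg v\,\operatorname{rk}y. \tag{1}$$
Since $\chi$ is nondegenerate, $(\operatorname{rk},\deg)$ embeds $R$ in $\mathbb Z^2$. For an interval $J$ put
$$R(J)=\{v\in R:\operatorname{rk}v>0,\ \mu v\in J\},\qquad R_+=R((3,\infty)).$$
These sets are closed under addition.

If $S$ is an ordinary simple sheaf, then $E=\Phi_q^{-1}S$ has slope $q$ and $[E]\in R$. The class $[E]$ is primitive, because $\chi(\mathcal O,S)=1$. Thus every rational slope $q$ occurs in $R$, and $R(\{q\})$ consists of the positive integer multiples of $[E]$.

For a class $v$, let $\mathcal P(v)$ be the collection of $A$-modules of class $v$ and projective dimension at most one. For $v\in R_+$ it is nonempty, and we put
$$h^\varepsilon(v,N)=\min\{h^\varepsilon(X,N):X\in\mathcal P(v)\}.$$
Call a function $g$ on $R(J)$ *sublinear* if $g(a+b)\le g(a)+g(b)$ and $g(ma)=mg(a)$ for all positive integers $m$.

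**Lemma 2.2.** *Let $N=\bigoplus_jN_j$ be an $A$-module, with each $N_j$ indecomposable.*

1. *For $v\in R_+$ we have $h^\varepsilon(v,N)=\sum_j\max(0,\chi^\varepsilon(v,N_j))$, and the minimum is attained by an object of $\mathcal H_{\{\mu v\}}$. In particular, $h^\varepsilon(-,N)$ is sublinear on $R_+$.*
2. *Let $a,b\in R_+$ with $\mu a<\mu b$. If $h^\varepsilon(a+b,N)=h^\varepsilon(a,N)+h^\varepsilon(b,N)$, then no $N_j$ lies in $\mathcal H_{(\mu a,\mu b)}$.*

*Proof.* (1) Let $q=\mu v$. By (T4) and (T5), choose $E=\Phi_q^{-1}S$ having no morphisms or extensions, in either direction, with those $N_j$ that lie in $\mathcal H_{\{q\}}$. Write $v=m[E]$. Lemma 2.1 applies to the other summands, so $h^\varepsilon(E^m,N)$ equals the stated sum.

For the lower bound, let $X\in\mathcal P(v)$. We have $\dim\operatorname{Hom}\ge\chi$ whenever the first argument has projective dimension at most one. This gives $h^\varepsilon(X,N_j)\ge\chi^\varepsilon(v,N_j)$ unless $\varepsilon=-$ and $N_j\in\mathcal H[1]$. In that remaining case $\chi(N_j,v)=m\chi(N_j,E)\le0$, by the proof of Lemma 2.1.

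(2) Every term of the sum in (1) is subadditive in $v$. If $N_j\in\mathcal H_{(\mu a,\mu b)}$, then $\chi^\varepsilon(a,N_j)$ and $\chi^\varepsilon(b,N_j)$ are nonzero and of opposite signs, by equation (1). The inequality for that term is then strict. ∎

We also need that a nonempty $\mathcal P(v)$ is parametrised by an irreducible variety. Its members all have the same dimension $d$. Each is the cokernel of an injection $P_1\to P_0=A^d$ with $P_1$ projective. The class $[P_0]-v$ determines $P_1$ up to isomorphism, because $A$ has finite global dimension. Let
$$U(v)\subseteq\operatorname{Hom}_A(P_1,P_0)$$
be the open set of injections. It is irreducible. The cokernels form a vector bundle of $A$-modules on $U(v)$ whose fibres are, up to isomorphism, exactly the members of $\mathcal P(v)$.

## 3. Several variables

Fix $n\ge2$ and $\Lambda=A^{\otimes n}$. A *box* is a product $B=J_1\times\dots\times J_n$ of nonempty bounded open intervals in $(3,\infty)$.

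Let $Y\in\operatorname{mod}\Lambda$. Fix an index $s$ and $A$-modules $X_t$ for $t\ne s$. Put $W=\bigotimes_{t\neq s}X_t$, a module over $\Lambda'=A^{\otimes(n-1)}$. Placing $X$ in position $s$, we have isomorphisms natural in $X$:
$$\begin{aligned}\operatorname{Hom}_\Lambda(X\otimes W,Y)&\cong\operatorname{Hom}_A(X,\operatorname{Hom}_{\Lambda'}(W,Y)),\\ \operatorname{Hom}_\Lambda(Y,X\otimes W)&\cong\operatorname{Hom}_A(Y\otimes_{\Lambda'}DW,X).\end{aligned}\tag{2}$$
The *slice* of $(Y,\varepsilon)$ at $(X_t)_{t\ne s}$ is the $A$-module
$$N=\begin{cases}\operatorname{Hom}_{\Lambda'}(W,Y)&\text{if }\varepsilon=+,\\ Y\otimes_{\Lambda'}DW&\text{if }\varepsilon=-.\end{cases}$$
Thus $h^\varepsilon(X\otimes W,Y)=h^\varepsilon(X,N)$.

**Definition.** The pair $(Y,\varepsilon)$ is *clean* on the box $\prod J_s$ if, for every $s$ and all $X_t\in\mathcal H_{J_t}$ with $t\ne s$, the slice at $(X_t)_{t\ne s}$ has no nonzero summand in $\mathcal H_{J_s}$.

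We detect cleanness numerically. Let each of $z_1,\dots,z_n$ be either an $A$-module or a class in $R_+$. Define
$$F(z_1,\dots,z_n)=\min\, h^\varepsilon(X_1\otimes\dots\otimes X_n,Y),$$
where $X_s=z_s$ if $z_s$ is a module, and $X_s$ ranges over $\mathcal P(z_s)$ if $z_s$ is a class. Dimensions of Hom spaces are upper semicontinuous in families. So the minimum is attained on a nonempty open subset of the product of the relevant varieties $U(z_s)$.

The restriction of $F$ to $R_+^n$ is the *profile* of $(Y,\varepsilon)$, written $f_Y^\varepsilon$.

**Lemma 3.1.** *Fix $s$, the entries $z_t$ for $t\ne s$, and a finite set $\Sigma$ of possible entries in position $s$. One can choose $X_t$ for $t\ne s$, as in the definition of $F$, so that the resulting slice $N$ satisfies*
$$F(z_1,\dots,z_{s-1},z,z_{s+1},\dots,z_n)=h^\varepsilon(z,N)\qquad\text{for all }z\in\Sigma .$$
*Consequently, every profile is sublinear in each variable.*

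*Proof.* The choices of $(X_t)_{t\ne s}$ are parametrised by an irreducible variety. For each $z\in\Sigma$, the choices that extend to a minimising tuple contain a nonempty open subset. Choose a point in the intersection of these finitely many open subsets. The last statement follows from Lemma 2.2(1), taking $\Sigma=\{a,b,a+b\}$ or $\Sigma=\{a,ma\}$. ∎

**Lemma 3.2.** *There are only countably many profiles.*

*Proof.* Fix $\varepsilon$ and $d$, and consider the variety of $\Lambda$-module structures on $k^d$. For $\mathbf v\in R_+^n$ and $m\in\mathbb N$, put
$$Z_{\mathbf v,m}=\{Y:f^\varepsilon_Y(\mathbf v)\ge m\}.$$
By upper semicontinuity this is an intersection of closed sets, so it is closed. There are countably many such sets.

Let $Z(Y)$ be the intersection of those that contain $Y$. The variety is noetherian, so $Z(Y)$ is a finite intersection of sets $Z_{\mathbf v,m}$. Hence there are only countably many possibilities for $Z(Y)$. Finally, $Z(Y)$ determines the profile, since $Y\in Z_{\mathbf v,m}$ if and only if $Z(Y)\subseteq Z_{\mathbf v,m}$. ∎

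**Lemma 3.3.** *Let $f:\prod_{s=1}^nR(J_s)\to\mathbb Z$ be sublinear in each variable. After shrinking the $J_s$ to nonempty open subintervals, $f$ is additive in each variable.*

*Proof.* We induct on the number of variables, the case of no variables being trivial.

Choose $v\in R(J_1)$ and $w\in R$ linearly independent of $v$. After replacing $v$ by a multiple, we have $v\pm w\in R(J_1)$. For $x\in\prod_{s\ge2}R(J_s)$ and $m\ge1$, put
$$g_m(x)=f(mv+w,x)-mf(v,x).$$
Subadditivity gives $g_{m+1}\le g_m$. Applied to $(m+1)v=(mv+w)+(v-w)$, it also gives
$$g_m(x)\ge f(v,x)-f(v-w,x).$$
So for each $x$ the sequence of integers $g_m(x)$ is eventually constant. Call its limit $g(x)$.

By induction, shrink $J_2,\dots,J_n$ so that $f(v,-)$ is additive in each variable. Then every $g_m$ is sublinear in each variable, and hence so is $g$. By induction again, shrink further so that $g$ is additive in each variable.

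For $s\ge2$ choose $a_s,b_s\in R(J_s)$ with $\mu a_s<\mu b_s$. Choose $m_0$ so that $g_{m_0}=g$ on the finite set $\prod_{s\ge2}\{a_s,b_s\}$. Every element of $R((\mu a_s,\mu b_s))$ has a positive multiple which is a positive integer combination of $a_s$ and $b_s$. Expanding one variable at a time, using sublinearity of $g_{m_0}$ and additivity of $g$, we get
$$g_{m_0}\le g\quad\text{on }\prod_{s\ge2}R((\mu a_s,\mu b_s)).$$
Replace $J_s$ by $(\mu a_s,\mu b_s)$ for $s\ge2$. Since $g\le g_m\le g_{m_0}$ for $m\ge m_0$, we now have, for all $x$,
$$f(mv+w,x)=mf(v,x)+g(x)\qquad(m\ge m_0).\tag{3}$$

Put $a=m_0v+w$ and $b=(m_0+2)v+w$. Then $a+b=2((m_0+1)v+w)$, so (3) gives $f(a+b,x)=f(a,x)+f(b,x)$. For positive integers $i,j$ and $l>\max(i,j)$, it follows that
$$lf(a,x)+lf(b,x)=f(la+lb,x)\le f(ia+jb,x)+(l-i)f(a,x)+(l-j)f(b,x).$$
Together with sublinearity, this yields
$$f(ia+jb,x)=if(a,x)+jf(b,x).$$
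Replace $J_1$ by the open interval between the distinct slopes $\mu a$ and $\mu b$. The last formula and homogeneity show that $f$ is additive in the first variable. They also show, by (3), that each $f(u,-)$ with $u\in R(J_1)$ is a linear combination of $f(v,-)$ and $g$. So $f$ is additive in the other variables too. ∎

The profile records only generic values. The next result passes from these to all objects in a box.

**Proposition 3.4.** *If $f^\varepsilon_Y$ is additive in each variable on $\prod R(J_s)$, then $(Y,\varepsilon)$ is clean on $\prod J_s$.*

*Proof.* Write $f=f_Y^\varepsilon$. Call a nonzero $X\in\mathcal H_{J_s}$ *balanced* if $[X]\in R$. In that case $[X]\in R(J_s)$. We claim that, for $0\le m\le n$,
$$F(X_1,\dots,X_m,v_{m+1},\dots,v_n)=f([X_1],\dots,[X_m],v_{m+1},\dots,v_n)\tag{4}$$
whenever the $X_t\in\mathcal H_{J_t}$ are balanced and $v_t\in R(J_t)$.

For $m=0$ this is the definition. Assume it for $m-1$. Choose $a,b\in R(J_m)$ with $X_m\in\mathcal H_{(\mu a,\mu b)}$. Apply Lemma 3.1 in position $m$, with the other entries as on the left of (4) and with
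$$\Sigma=\{a,\ b,\ a+b,\ [X_m],\ X_m\}.$$
Let $N$ be the resulting slice. The induction hypothesis and additivity of $f$ give
$$h^\varepsilon(a+b,N)=h^\varepsilon(a,N)+h^\varepsilon(b,N).$$
By Lemma 2.2(2), $N$ has no nonzero summand in $\mathcal H_{(\mu a,\mu b)}$. Lemmas 2.1 and 2.2(1) then give
$$h^\varepsilon(X_m,N)=h^\varepsilon([X_m],N).$$
The left side is the left side of (4). By the induction hypothesis, the right side is the right side of (4). This proves the claim.

Now fix $s$ and balanced objects $X_t\in\mathcal H_{J_t}$ for $t\ne s$. Let $N$ be their slice. For $v\in R(J_s)$, Lemma 2.2(1) provides a balanced $X\in\mathcal H_{J_s}$ of class $v$ with $h^\varepsilon(v,N)=h^\varepsilon(X,N)$. By (4) with $m=n$,
$$h^\varepsilon(v,N)=f([X_1],\dots,[X_{s-1}],v,[X_{s+1}],\dots,[X_n]).$$
This is additive in $v\in R(J_s)$. By Lemma 2.2(2), $N$ has no nonzero summand in $\mathcal H_{J_s}$.

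Finally, any nonzero $X_t\in\mathcal H_{J_t}$ is a summand of the balanced object $X_t\oplus\tau X_t\oplus\tau^2X_t$. So every slice in the definition of cleanness is a summand of one just considered. ∎

## 4. Factoring through a single rigid module

Call a sheaf *good* if it is the image of a line bundle under a triangle autoequivalence of $\mathcal D$. By (T1), for a good sheaf $C$ and $a,b\in\mathbb Z/3$,
$$\operatorname{Ext}^*(\tau^aC,\tau^bC)=\begin{cases}k\text{ in degree }0&\text{if }b=a,\\ k\text{ in degree }1&\text{if }b=a+1,\\ 0&\text{if }b=a+2.\end{cases}\tag{5}$$

**Lemma 4.1.** *Let $K$ be a bounded interval. For all sufficiently large $m$, every $Z\in\mathcal H_K$ admits a map $\mathcal O(-m\vec c)^r\to Z$ with torsion cokernel and a monomorphism $Z\to\mathcal O(m\vec c)^{r'}$, for some $r,r'$.*

*Proof.* For large $m$, all summands of $T(-m\vec c)$ have slopes below $K$. By (T3) and (T6), $Z$ is a quotient of a sum of line bundles $\mathcal O(\vec x-m\vec c)$ with $\vec x\ge0$. Each of these contains $\mathcal O(-m\vec c)$ with torsion quotient. This gives the first map.

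For the second, apply the first statement to the dual bundle $Z^\vee\in\mathcal H_{-K}$ and dualise. ∎

**Lemma 4.2.** *Let $J\subseteq(3,\infty)$ be a nonempty bounded open interval and let $\varepsilon$ be a sign. There are a good sheaf $C\in\mathcal H_J$ and a nonempty open interval $J'\subseteq J$ with the following property. Let $Z\in\mathcal H_{J'}$, and let $N$ be an $A$-module with no nonzero summand in $\mathcal H_J$. Then:*

- *if $\varepsilon=+$, we have $\sup J'<\mu C$, and every map $Z\to N$ factors through $\operatorname{add}C$;*
- *if $\varepsilon=-$, we have $\mu C<\inf J'$, and every map $N\to Z$ factors through $\operatorname{add}C$.*

*Proof.* Choose a rational $q\in J$ and put $\Phi=\Phi_q$. It preserves the order of phases and sends $(0,q)$ to $(0,\infty)$. Since $J$ is open, there is $\alpha>0$ such that $\Phi(\mathcal H_J)$ contains both $\mathcal H_{(\alpha,\infty)}$ and $\mathcal H_{(-\infty,-\alpha)}[1]$. In proving the factorisations, we may assume that $N$ is indecomposable and the given map is nonzero.

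*Case $\varepsilon=+$.* Choose a nonempty open interval $K$ with rational endpoints greater than $\alpha$. There is an open interval $J'\subseteq J$ with $\Phi(\mathcal H_{J'})=\mathcal H_K$. Take $L=\mathcal O(m\vec c)$ as in Lemma 4.1, with $\mu L>\sup K$, and put $C=\Phi^{-1}L$. Then $C\in\mathcal H_J$ and $\sup J'<\mu C$.

Since $\operatorname{Hom}(Z,N)\neq0$ and $N\notin\mathcal H_J$, we have $\varphi(N)>(0,q)$. Thus $\varphi(\Phi N)>(0,\infty)$. As $\mathcal H$ is hereditary and $\operatorname{Hom}(\Phi Z,\Phi N)\ne0$, it follows that $\Phi N=N_0[1]$ for a sheaf $N_0$. A monomorphism $\Phi Z\to L^r$ induces a surjection
$$\operatorname{Ext}^1(L^r,N_0)\to\operatorname{Ext}^1(\Phi Z,N_0).$$
Applying $\Phi^{-1}$, we see that $\operatorname{Hom}(C^r,N)\to\operatorname{Hom}(Z,N)$ is surjective.

*Case $\varepsilon=-$.* Put $\Psi=\Phi[-1]$. Choose a nonempty open interval $K$ with rational endpoints less than $-\alpha$, and an open interval $J'\subseteq J$ with $\Psi(\mathcal H_{J'})=\mathcal H_K$. Take $L=\mathcal O(-m\vec c)$ as in Lemma 4.1, with $\mu L<\inf K$, and put $C=\Psi^{-1}L$. Then $C\in\mathcal H_J$ and $\mu C<\inf J'$.

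This time $\varphi(N)<(0,q)$, so $\varphi(\Psi N)<(-1,\infty)$. Since $\operatorname{Hom}(\Psi N,\Psi Z)\ne0$, we get $\Psi N=N_0[-1]$ for a vector bundle $N_0$. The functor $\operatorname{Ext}^1(N_0,-)$ is right exact on $\mathcal H$ and vanishes on torsion sheaves. So a map $L^r\to\Psi Z$ with torsion cokernel induces a surjection
$$\operatorname{Ext}^1(N_0,L^r)\to\operatorname{Ext}^1(N_0,\Psi Z).$$
Applying $\Psi^{-1}$, we see that $\operatorname{Hom}(N,C^r)\to\operatorname{Hom}(N,Z)$ is surjective. ∎

## 5. Proof of Theorem A over an algebraically closed field

### Construction

By Lemma 3.2, we can list all pairs $(f_Y^\varepsilon,\varepsilon)$ in an infinite sequence
$$(f_1,\varepsilon_1),\ (f_2,\varepsilon_2),\ \dots$$
Start with $B_0=(4,5)^n$. Given the box $B_{i-1}$, proceed as follows.

1. By Lemmas 3.1 and 3.3, choose a box $\widetilde B_i\subseteq B_{i-1}$ on which $f_i$ is additive in each variable.
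2. Apply Lemma 4.2, with the same sign $\varepsilon_i$, to each of the $n$ sides of $\widetilde B_i$. This gives good sheaves $C_{i,1},\dots,C_{i,n}$ and $n$ subintervals. Let $B_i\subseteq\widetilde B_i$ be the product of these subintervals.

For $i\ge1$ and $a\in\mathbb Z/3$, define
$$M_{i,a}=\tau^aC_{i,1}\otimes\dots\otimes\tau^aC_{i,n},\qquad \mathcal V=\operatorname{add}\{M_{i,a}:i\ge1,\ a\in\mathbb Z/3\}.$$
Since $\tau$ preserves slopes, the tuple of slopes of the factors of $M_{j,a}$ lies in $B_i$ whenever $j>i$.

### Extension groups

The Künneth formula gives an isomorphism of graded spaces
$$\operatorname{Ext}^*_\Lambda(M_{i,a},M_{j,b})\cong\bigotimes_{s=1}^n\operatorname{Ext}_A^*(\tau^aC_{i,s},\tau^bC_{j,s}).\tag{6}$$

Suppose $i\ne j$. By step 2, either $\mu C_{i,s}<\mu C_{j,s}$ for every $s$, or $\mu C_{i,s}>\mu C_{j,s}$ for every $s$. By (T3), all factors in (6) lie in degree $0$ in the first case, and all lie in degree $1$ in the second. So (6) lies in degree $0$ or in degree $n$. If $i=j$, the same conclusion follows from (5). Hence
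$$\operatorname{Ext}^l_\Lambda(\mathcal V,\mathcal V)=0\qquad(l\ne0,n).$$

The computation also shows that $\operatorname{End}(M_{i,a})=k$. For $(i,a)\ne(j,b)$, it shows that the Hom space between $M_{i,a}$ and $M_{j,b}$ vanishes in at least one direction. So the $M_{i,a}$ are indecomposable and pairwise non-isomorphic.

### Functorial finiteness

Let $Y\in\operatorname{mod}\Lambda$. Choose $i$ with $(f_i,\varepsilon_i)=(f_Y^+,+)$. We claim:

$$\text{for all }j>i\text{ and all }a,\text{ every map }M_{j,a}\to Y\text{ factors through }\operatorname{add}M_{i,0}.\tag{7}$$

By Proposition 3.4, $(Y,+)$ is clean on $\widetilde B_i=\prod J_s$. Write $B_i=\prod J_s'$ and $M_{j,a}=Z_1\otimes\dots\otimes Z_n$, so that $Z_s\in\mathcal H_{J'_s}$. For $0\le s\le n$, put
$$Q_s=C_{i,1}\otimes\dots\otimes C_{i,s}\otimes Z_{s+1}\otimes\dots\otimes Z_n .$$
The modules $Q_{s-1}$ and $Q_s$ have the same factor in each position $t\ne s$, and that factor lies in $\mathcal H_{J_t}$. By cleanness, the slice $N$ at these factors has no nonzero summand in $\mathcal H_{J_s}$. By Lemma 4.2, every map $Z_s\to N$ factors through $\operatorname{add}C_{i,s}$. By naturality of (2), every map $Q_{s-1}\to Y$ therefore factors through $\operatorname{add}Q_s$. Since $Q_0=M_{j,a}$ and $Q_n=M_{i,0}$, this proves (7).

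Put $G=\bigoplus_{j\le i}\bigoplus_aM_{j,a}$. By (7), the evaluation map $\operatorname{Hom}(G,Y)\otimes G\to Y$ is a right $\mathcal V$-approximation.

For left approximations, choose $i$ with $(f_i,\varepsilon_i)=(f_Y^-,-)$. The same argument, using the second isomorphism in (2) and the second case of Lemma 4.2, gives:

$$\text{for all }j>i\text{ and all }a,\text{ every map }Y\to M_{j,a}\text{ factors through }\operatorname{add}M_{i,0}.\tag{8}$$

With $G$ defined using this $i$, a left $\operatorname{add}G$-approximation of $Y$ is a left $\mathcal V$-approximation. Thus $\mathcal V$ is functorially finite. ∎

## 6. Proof of Theorem B over an algebraically closed field

Regard $\Lambda$-modules as $\Gamma$-modules via $\Gamma\to\Lambda$. The subcategory $\mathcal C=\operatorname{add}(\mathcal V\cup\{\Gamma\})$ has infinitely many indecomposables. It contains all projective and injective modules, since $\Gamma$ is symmetric.

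**Functorial finiteness.** Let $Y$ be a $\Gamma$-module. Every map from a $\Lambda$-module to $Y$ lands in the largest submodule of $Y$ annihilated by $D\Lambda$. Every map from $Y$ to a $\Lambda$-module factors through $Y/(Y\cdot D\Lambda)$. Hence $\mathcal V$ is functorially finite in $\operatorname{mod}\Gamma$. Adding the single module $\Gamma$ preserves this property.

**Extension groups.** Grade $\Gamma$ with $\Lambda$ in degree $0$ and $D\Lambda$ in degree $1$. Graded $\Gamma$-modules are the modules over the repetitive algebra, a Galois covering of $\Gamma$ with group $\mathbb Z$. Since $\Lambda$ has finite global dimension, Happel's theorem [H, Ch. II] gives a triangle equivalence
$$D^b(\operatorname{mod}\Lambda)\simeq\underline{\operatorname{mod}}^{\mathbb Z}\,\Gamma$$
which sends each $\Lambda$-module to itself, placed in degree $0$.

The Serre functor on the left is $\nu=-\otimes^{\mathbf L}_\Lambda D\Lambda$. On the right it is $\Omega\circ(1)$, where $(1)$ is the degree shift, because $D\Gamma\cong\Gamma(1)$. So $(1)$ corresponds to $\nu[1]$. Ungraded extension groups are the sums of the graded ones over all shifts. Thus, for $\Lambda$-modules $X,X'$ and $l\ge1$,
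$$\operatorname{Ext}^l_\Gamma(X,X')\cong\bigoplus_{m\in\mathbb Z}\operatorname{Hom}_{D^b(\operatorname{mod}\Lambda)}(X,\nu^mX'[m+l]).\tag{9}$$

The functor $\nu$ acts factorwise on tensor products, and the Serre functor of $\mathcal D$ is $\tau[1]$. Hence
$$\nu M_{i,a}\cong M_{i,a+1}[n].\tag{10}$$
For $X\in\mathcal V$ and $X'=M_{i,a}$, the $m$th summand of (9) is therefore $\operatorname{Ext}_\Lambda^{l+(n+1)m}(X,M_{i,a+m})$. It vanishes unless $l+(n+1)m\in\{0,n\}$, which is impossible for $0<l<n$. So $\operatorname{Ext}^l_\Gamma(\mathcal C,\mathcal C)=0$ in that range.

**Stability.** By (10), the object $M_{i,a}[-n-1]$ corresponds to $M_{i,a+1}(-1)$. Forgetting the grading gives $\Omega_\Gamma^{n+1}M_{i,a}\cong M_{i,a+1}$ in the stable category. Over a symmetric algebra the Auslander–Reiten translation is $\Omega^2$, so $\tau_n=\Omega^{n+1}$ and $\tau_n^-=\Omega^{-n-1}$. Both preserve $\mathcal C$. ∎

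**Remark 6.1.** Neither $\mathcal V$ nor $\mathcal C$ is $n$-cluster tilting. For each $s$, choose a rational $q_s$ strictly between $\mu C_{1,s}$ and the $s$th side of $B_1$. Put $E=\bigotimes_s\Phi_{q_s}^{-1}S$, with $S$ an ordinary simple sheaf. The computations in (6) and (9) give $\operatorname{Ext}^l(E,M_{i,a})=0$ for $0<l<n$ and all $i,a$, over both $\Lambda$ and $\Gamma$. But $\operatorname{Ext}^1(E,E)\ne0$ over both algebras, so $E$ belongs to neither subcategory.

**Remark 6.2.** A module without self-extensions has an open orbit in its module variety, by Voigt's lemma. So $\mathcal V$ has only finitely many indecomposables of each dimension. The analogue of the second Brauer–Thrall conjecture therefore fails for functorially finite, extension-closed subcategories, even over $\mathbb C$.

## 7. Arbitrary fields

Let $k$ be any field, with algebraic closure $\bar k$. Define $A,\Lambda,\Gamma$ over $k$, and carry out the preceding construction over $\bar k$.

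Let $C$ be one of the modules $\tau^aC_{i,s}$. We first find an $A$-module $C^\circ$ with
$$C^\circ\otimes\bar k\cong C^m\quad\text{for some }m\ge1.$$
The module $C$ has projective dimension at most one and no self-extensions. By Voigt's lemma, the presentations with cokernel isomorphic to $C$ form a nonempty open subset of $U([C])$. The ambient affine space $\operatorname{Hom}(P_1,P_0)$ is defined over $k$.

If $k$ is infinite, this open subset has a $k$-point, and we take its cokernel as $C^\circ$.

If $k$ is finite, then $C$ has a model over a finite Galois extension $k'/k$. Every Galois conjugate of $C$ has the same dimension vector, projective dimension at most one, and no self-extensions. It thus defines a nonempty open subset of the same irreducible variety $U([C])$, and so is isomorphic to $C$. Restricting scalars on the model from $k'$ to $k$ gives $C^\circ$, with $m=[k':k]$.

Tensoring these modules gives $\Lambda$-modules $M^\circ_{i,a}$ such that $M^\circ_{i,a}\otimes\bar k$ is a nonzero sum of copies of $M_{i,a}$. Put
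$$\mathcal V^\circ=\operatorname{add}\{M^\circ_{i,a}\},\qquad \mathcal C^\circ=\operatorname{add}(\mathcal V^\circ\cup\{\Gamma\}).$$
For distinct $(i,a)$, the modules $M^\circ_{i,a}$ have no indecomposable summand in common, as one sees after extending scalars. So both categories have infinitely many indecomposables. The required extension groups vanish because Ext commutes with field extension.

For modules $X,M,Y$ over any algebra, every map $X\to Y$ factors through $\operatorname{add}M$ if and only if the composition map
$$\operatorname{Hom}(M,Y)\otimes\operatorname{Hom}(X,M)\to\operatorname{Hom}(X,Y)$$
is surjective. This condition holds over $k$ if and only if it holds over $\bar k$. Hence (7) and (8) descend to the modules $M^\circ_{i,a}$. The arguments already given show that $\mathcal V^\circ$ and $\mathcal C^\circ$ are functorially finite.

Taking $X=Y$ in the same criterion shows that a $\Gamma$-module $X$ lies in $\mathcal C^\circ$ if and only if $X\otimes\bar k$ lies in $\mathcal C$. Syzygies and cosyzygies over $\Gamma$ commute with field extension up to projective summands. So $\mathcal C^\circ$ is stable under $\tau_n=\Omega^{n+1}$ and $\tau_n^-=\Omega^{-n-1}$. This proves Theorems A and B over every field. ∎

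## References

[AIR] T. Adachi, O. Iyama, I. Reiten, *$\tau$-tilting theory*, Compos. Math. 150 (2014), 415–452.

[AJST] J. Asadollahi, P. Jørgensen, S. Schroll, H. Treffinger, *On higher torsion classes*, Nagoya Math. J. 248 (2022).

[AR] M. Auslander, I. Reiten, *Applications of contravariantly finite subcategories*, Adv. Math. 86 (1991), 111–152.

[AS1] M. Auslander, S. O. Smalø, *Preprojective modules over Artin algebras*, J. Algebra 66 (1980), 61–122.

[AS2] M. Auslander, S. O. Smalø, *Almost split sequences in subcategories*, J. Algebra 69 (1981), 426–454.

[B] K. Bongartz, *Tilted algebras*, Lecture Notes in Math. 903, Springer, 1981, 26–38.

[DI] E. Darpö, O. Iyama, *$d$-Representation-finite self-injective algebras*, arXiv:1702.01866.

[EN] R. Ebrahimi, A. Nasr-Isfahani, *The completion of $d$-abelian categories*, arXiv:2210.00265.

[FN] Z. Fazelpour, A. Nasr-Isfahani, *The rigidity of filtered colimits of $n$-cluster tilting subcategories*, arXiv:2406.13244.

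[GL] W. Geigle, H. Lenzing, *A class of weighted projective curves arising in representation theory of finite dimensional algebras*, Lecture Notes in Math. 1273, Springer, 1987, 265–297.

[H] D. Happel, *Triangulated categories in the representation theory of finite dimensional algebras*, London Math. Soc. Lecture Note Ser. 119, Cambridge University Press, 1988.

[HI] M. Herschend, O. Iyama, *$n$-representation-finite algebras and twisted fractionally Calabi–Yau algebras*, Bull. Lond. Math. Soc. 43 (2011), 449–466.

[HIO] M. Herschend, O. Iyama, S. Oppermann, *$n$-representation infinite algebras*, Adv. Math. 252 (2014), 292–342.

[HP] R. Harland, M. Prest, *Modules with irrational slope over tubular algebras*, arXiv:1302.6763.

[I] O. Iyama, *Auslander–Reiten theory revisited*, arXiv:0803.2841.

[IS] O. Iyama, Ø. Solberg, *Auslander–Gorenstein algebras and precluster tilting*, arXiv:1608.04179.

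[LM1] H. Lenzing, H. Meltzer, *Sheaves on a weighted projective line of genus one, and representations of a tubular algebra*, CMS Conf. Proc. 14 (1993), 313–337.

[LM2] H. Lenzing, H. Meltzer, *The automorphism group of the derived category for a weighted projective line*, Comm. Algebra 28 (2000), 1685–1700.

[S] S. O. Smalø, *Torsion theories and tilting modules*, Bull. London Math. Soc. 16 (1984), 518–522.
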